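\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The defect of an involution and automorphisms of order $2p$ in extremal self-dual codes of length $24m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be an extremal binary self-dual code of length $24m$ and let $h$ be a fixed point free involution in $\Aut(C)$. We prove, for every $m$, that $C$ is the direct sum of a free $\F_2\langle h\rangle$-module and at most four trivial modules. For an automorphism $g$ of order $2p$, with $p\geq 7$ prime, it follows that $C$ is a projective $\F_2\langle g\rangle$-module up to at most four trivial summands. We also give conditions for freeness and projectivity at the lengths not covered by a theorem of Borello and Nebe.

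In the last part we show, without a computer search, that a self-dual $[120,60,24]$ code has no automorphism of order $46$ or $115$. Hence $g^p$ is automatically fixed point free whenever $m\geq2$ and $p\geq5$.
\end{abstract}

\section{Introduction}

A binary self-dual code of length $24m$ is extremal if its minimum distance is $4m+4$. Such a code is doubly even \cite{Rains} and can exist only for $m\leq153$ \cite{Zhang}. Examples are known just for $m=1$ and $m=2$, and much of the work on larger $m$ consists in restricting the possible automorphisms.

Let $C$ be such a code, let $p$ be an odd prime, and let $g\in\Aut(C)$ have order $2p$, with $h=g^p$ fixed point free. Borello and Willems \cite{BW} proved that $C$ is a projective $\F_2\langle g\rangle$-module exactly when the fixed code of $h$ projects onto a self-dual code of length $12m$ (see also \cite{Nebe}). They asked whether this projection is self-dual for every fixed point free involution. The best answer we know of is due to Borello and Nebe \cite{BN}: it is, if $m$ is odd or $\binom{5m}{m}$ is odd. This leaves $43$ values of $m$, beginning with $m=10$, about which their theorem says nothing. The assumption on $h$ is also not yet understood. For $m\geq 2$ it holds automatically, except possibly at length $120$, where an involution might have $24$ fixed points \cite{B02}.

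In Section \ref{main} we treat all $m$. Theorem \ref{defect} says that the dimension of the fixed code of $h$ exceeds $6m$ by at most $2$, and that it equals $6m$ if the centralizer of $h$ has a large enough Sylow $2$-subgroup. Theorem \ref{twop} gives the resulting $\F_2\langle g\rangle$-module structure of $C$ for $p\geq7$. As consequences, the bound $p\leq 6m-1$ of \cite[Corollary 5]{BW} becomes $p\leq5$, and $C$ is projective whenever $p\geq5$ and all cycles of $g$ have length $2p$, with at most three exceptions $(m,p)$. We do not answer the question of Borello and Willems in full; Remark \ref{open} says what is left.

Section \ref{120} deals with length $120$. We exclude the orders $46$ and $115$, which were left open in \cite{BW,BCW,BC}. This removes the assumption on $h$ for all $m\geq2$ and $p\geq5$ (Theorem \ref{fpf}).

\section{Preliminaries}

We put $K=\F_2$. Codes are linear, and binary unless stated otherwise. We write $|u|$ for the weight of a vector $u$, $\one$ for the all-one vector, and $C(g)$ for the subcode of $C$ fixed by $g$. The coefficient of $Y^i$ in a series $f$ is denoted by $[Y^i]f$.

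Let $C$ be a self-dual code of length $n\equiv0\bmod4$ with the automorphism $h=(1,2)(3,4)\cdots(n-1,n)$. Let $\pi:C(h)\to K^{n/2}$ delete every second coordinate, and let $\phi:C\to K^{n/2}$ add the two coordinates in each cycle of $h$. By \cite[Theorem 1]{B00},
\begin{equation}\label{dual}
\phi(C)\subseteq\phi(C)^\perp=\pi(C(h)).
\end{equation}

\begin{defi}
The \emph{defect} of $h$ is $r(h)=\dim C(h)-n/4$.
\end{defi}

The indecomposable $K\langle h\rangle$-modules are $K\langle h\rangle$ and $K$. Comparing dimensions gives
\[
C\cong K\langle h\rangle^{\,n/4-r(h)}\oplus K^{2r(h)}.
\]
Thus $r(h)=0$ means that $C$ is free over $K\langle h\rangle$, or equivalently that $\pi(C(h))$ is self-dual. If $h=g^p$ with $g$ of order $2p$, it also means that $C$ is projective over $K\langle g\rangle$ \cite[Theorem 1]{BW}.

In view of \eqref{dual} we consider codes $D\subseteq E=D^\perp$ of length $2N$ with $\one\in D$, and we write $\dim E=N+r$. All weights in $E$ are even. The \emph{shadow} of $D$ is
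\[
S=\{u\in K^{2N}\mid u\cdot d\equiv|d|/2\bmod2\ \text{ for all }d\in D\}.
\]
It is a coset of $E$, and its weights are congruent to $N$ modulo $2$. Let $S^+$ and $S^-$ be the parts of $S$ with weights congruent to $N$ and $N+2$ modulo $4$. Since $|u+d|\equiv|u|\bmod4$ for $u\in S$ and $d\in D$, both parts are unions of cosets of $D$. Put
\[
A^\pm(Y)=2^r\sum_{d\in D}Y^{|d|/2}\pm\sum_{e\in E}Y^{|e|/2}
\]
and, for $i\geq0$,
\begin{align}
c_i&=[Y^i]\;A^+(Y)\,(1-6Y+Y^2)(1+Y)^{6i-N}(1-Y^2)^{-2i-1},\label{ci}\\
e_i&=[Y^i]\;A^-(Y)\,(1+Y)^{6i+2-N}(1-Y^2)^{-2i-1}.\label{ei}
\end{align}

The next result uses the shadow method of Conway--Sloane \cite{CS} and Rains \cite{Rains}. For $r=1$, the part concerning $e_i$ is essentially in \cite[Section 5]{BN}.

\begin{prop}\label{shadow}
For all $i\geq0$ the following hold.
\begin{itemize}
\item[\rm a)] $(-1)^ic_i\geq0$.
\item[\rm b)] $(-1)^ie_i=2^{6i+2-N}\sum_u\binom{i+(N-2-|u|)/4}{2i}\geq 0$, where $u$ runs over the vectors in $S^-$ with $|u|\leq N-2-4i$.
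\item[\rm c)] $S^-$ consists of $2^{r-1}(2^r-1)$ cosets of $D$.
\end{itemize}
\end{prop}

\begin{proof}
For a set $T$ of vectors write $W_T=\sum_{u\in T}\xi^{2N-|u|}\eta^{|u|}$. Put $B^\pm=2^rW_D\pm W_E$. Both polynomials are even in $\eta$. By the MacWilliams identity, the substitution $(\xi,\eta)\mapsto(\xi+\eta,\xi-\eta)/\sqrt2$ fixes $B^+$ and negates $B^-$. With $P=\xi^2+\eta^2$ and $Q=\xi^2\eta^2(\xi^2-\eta^2)^2$, Gleason's theorem and its version for relative invariants \cite[Lemma 3.2]{Bachoc} give
\[
B^+=\sum_i c_iP^{N-4i}Q^i,\qquad
B^-=(\xi^4-6\xi^2\eta^2+\eta^4)\sum_i e_iP^{N-2-4i}Q^i
\]
for some coefficients $c_i,e_i$, which vanish when the exponent of $P$ is negative.

These are the numbers in \eqref{ci} and \eqref{ei}. To see this, set $\xi=1$ and $Y=\eta^2$, and let $G=Y(1-Y)^2(1+Y)^{-4}$. By the B\"urmann--Lagrange formula, a series $f=\sum f_iG^i$ satisfies
\[
f_i=[Y^i]\,f\,\frac{YG'}{G}\Big(\frac YG\Big)^i
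=[Y^i]\,f\,(1-6Y+Y^2)(1+Y)^{6i}(1-Y^2)^{-2i-1}.
\]
Apply this to $A^+/(1+Y)^N$ and to $A^-/\big((1-6Y+Y^2)(1+Y)^{N-2}\big)$.

Now let $\Sigma$ be the substitution $(\xi,\eta)\mapsto(\xi+\eta,\sqrt{-1}(\xi-\eta))/\sqrt2$. The MacWilliams identity for the coset $S$ reads
\[
W_S=2^rW_D\circ\Sigma=\tfrac12(B^++B^-)\circ\Sigma .
\]
Under $\Sigma$ the polynomials $P$, $Q$ and $\xi^4-6\xi^2\eta^2+\eta^4$ become $2\xi\eta$, $-\frac14(\xi^4-\eta^4)^2$ and $2(\xi^4+\eta^4)$. Sorting the exponents of $\eta$ modulo $4$, we get $2W_{S^\pm}=B^\pm\circ\Sigma$. With $Z=\eta^4$ and $\Gamma=(1-Z)^2/Z$ this says
\begin{align*}
W_{S^+}(1,\eta)&=\eta^N\sum_i(-1)^i2^{N-1-6i}c_i\,\Gamma^i,\\
W_{S^-}(1,\eta)&=\eta^{N-2}(1+Z)\sum_i(-1)^i2^{N-2-6i}e_i\,\Gamma^i .
\end{align*}
For a polynomial $f=\sum f_i\Gamma^i$, taking the residue of $-f\Gamma^{-i-1}d\Gamma$ at $Z=0$ gives
\[
f_i=[Z^0]\,f\,Z^i(1+Z)(1-Z)^{-2i-1}.
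\]
This proves a) and b). Finally, $|S^-|=\frac12B^-(\sqrt2,0)=2^{N-1}(2^r-1)$ and $|D|=2^{N-r}$, which proves c).
\end{proof}

\section{Involutions and automorphisms of order $2p$ in extremal codes}\label{main}

We first bound $r$ for the pairs $D\subseteq E$ which arise from extremal codes. For $k\geq1$ and a set $T$ of vectors whose weights are congruent to $2$ modulo $4$, define the integer
\[
o_k(T)=\sum_{u\in T,\ |u|\leq4k-2}\binom{4k+(4k-2-|u|)/4}{4k}.
\]

\begin{prop}\label{bound}
Let $D\subseteq E=D^\perp$ have length $12m$, with $\one\in D$ and $\dim E=6m+r$. Suppose that $r>0$ and that $E$ has minimum distance at least $2m+2$. Then $m=2k$ is even and, with $b=\binom{5k-1}{k-1}$, we have
\begin{itemize}
\item[\rm a)] $o_k(S^-)=\frac32(2^r-1)\,b$,
\item[\rm b)] $r\leq2$,
\item[\rm c)] $2^r$ divides $b$.
\end{itemize}
\end{prop}

\begin{proof}
Here $N=6m$ and $A^\pm(Y)\equiv2^r\pm1\bmod Y^{m+1}$. By \eqref{ei},
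\[
e_m=(2^r-1)\,[Y^m](1+Y)^2(1-Y^2)^{-2m-1}>0 .
\]
So $m$ is even by Proposition \ref{shadow}~b), say $m=2k$.

a) The coefficient above equals $\binom{5k}{k}+\binom{5k-1}{k-1}=6b$. On the other hand, $e_m=4\,o_k(S^-)$ by Proposition \ref{shadow}~b).

b) Put $\beta_j=[Z^{k-j}](1-Z)^{-4k-3}$. Thus $\beta_j=\binom{5k+2-j}{k-j}$ for $j\leq k$ and $\beta_j=0$ for $j>k$. The odd parts of $(1-6Y+Y^2)(1+Y)^6$ and of $(1+Y)^8$ are
\[
-64(Y^3+Y^5)\qquad\text{and}\qquad 8(Y+7Y^3+7Y^5+Y^7).
\]
Let $a$ be the number of words of weight $2m+2$ in $D$. The coefficients of $Y^{m+1}$ in $A^+$ and $A^-$ add up to $2^{r+1}a$. Hence \eqref{ci} and \eqref{ei} give
\[
c_{m+1}+e_{m+1}=2^{r+1}a-64(2^r+1)(\beta_1+\beta_2)+8(2^r-1)(\beta_0+7\beta_1+7\beta_2+\beta_3).
\]
As $m+1$ is odd, the left side is at most $0$ by Proposition \ref{shadow}. Moreover $\beta_{j+1}\leq\beta_j/5$, so $\beta_0\geq4(\beta_1+\beta_2)>0$. It follows that
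\[
88\,(2^r-1)\leq64\,(2^r+1).
\]
Therefore $2^r<7$.

c) For $r=1$ this follows from a). Let $r=2$. Then $S^-$ consists of six cosets of $D$. Take two different ones, $T=t+D$ and $T'=t'+D$, and put $e=t+t'\in E\setminus D$.

The code $D'=D+\langle e\rangle$ is self-orthogonal, and its dual is a subcode of $E$ of dimension $6m+1$. From $|t+e|\equiv|t|\bmod4$ we get $t\cdot e\equiv|e|/2\bmod2$, so $t$ lies in the shadow of $D'$. By Proposition \ref{shadow}~c), the set $S^-$ belonging to $D'$ is the single coset $t+D'=T\cup T'$. Applying a) to $D'$ gives
\[
o_k(T)+o_k(T')=\tfrac32\,b .
\]
This holds for any two of the six cosets. Hence $o_k(T)=\frac34b$, and $4$ divides $b$.
\end{proof}

For the rest of this section $C$ is an extremal self-dual code of length $24m$, and $2^v$ is the largest power of $2$ dividing $\binom{5m}{m}$. By Kummer's theorem, $v$ is the number of carries in the binary addition $m+4m$. In particular, $v>0$ if and only if the binary expansion of $m$ has two ones exactly two places apart.

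\begin{teo}\label{defect}
Let $h\in\Aut(C)$ be a fixed point free involution.
\begin{itemize}
\item[\rm a)] We have $r(h)\leq\min\{2,v\}$, and $r(h)=0$ if $m$ is odd. Thus $C$ is the direct sum of a free $K\langle h\rangle$-module and at most four trivial modules.
\item[\rm b)] If $2^{v+2}$ divides the order of the centralizer of $h$ in $\Aut(C)$, then $C$ is a free $K\langle h\rangle$-module.
\end{itemize}
\end{teo}

\begin{proof}
Put $D=\phi(C)$ and $E=\pi(C(h))$, and suppose that $r=r(h)>0$. Since $C$ is doubly even, $E$ is even, so $\one\in D$ by \eqref{dual}. The minimum distance of $E$ is at least $2m+2$. Thus Proposition \ref{bound} applies, and $m=2k$. We have $5b=\binom{5k}{k}$, and the additions $k+4k$ and $m+4m$ have equally many carries. So $2^v$ is the $2$-part of $b$, and a) follows.

For b), let $R$ be a Sylow $2$-subgroup of the centralizer of $h$. As $m$ is even, no involution in $\Aut(C)$ has a fixed point \cite{B02}. Hence $R$ acts semiregularly on the coordinates, and $R/\langle h\rangle$ acts semiregularly on the $12m$ cycles of $h$.

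The latter action preserves $D$, hence $S^-$. The order of the stabilizer of a vector $u\in S^-$ divides $|u|\equiv2\bmod4$, so it is at most $2$. If $|R|\geq4$, then $|R|/4$ therefore divides the length of every orbit on $S^-$, and so it divides $o_k(S^-)$. By Proposition \ref{bound}~a), the $2$-part of $o_k(S^-)$ is $2^{v-1}$. Thus $r>0$ forces $|R|\leq2^{v+1}$.
\end{proof}

\begin{remark}\label{open}
The cases of a) in which $m$ is odd or $v=0$ are the theorem of Borello and Nebe \cite{BN}, whose condition for $m=2k$ is that $\binom{5k-1}{k-1}$ be odd. For the other values of $m$ we cannot exclude $r(h)=1$ in general, nor $r(h)=2$ when $v\geq2$. In the first open case, $m=10$, we have $v=1$. There $r(h)\leq1$, and $r(h)=0$ if $8$ divides the order of the centralizer of $h$. Weight enumerators with nonnegative integral coefficients do exist for $m=10$ and $r=1$; see the end of \cite[Section 5]{BN}.
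\end{remark}

Now let $g\in\Aut(C)$ have order $2p$, where $p$ is an odd prime, and assume that $h=g^p$ is fixed point free. Let $g$ have $x$ cycles of length $2p$ and $w$ cycles of length $2$. Then $px+w=12m$, so $x\equiv w\bmod2$.

Let $s(p)$ be the order of $2$ modulo $p$. Let $V_0=K,V_1,\dots,V_\nu$ be the irreducible $K\langle g\rangle$-modules, and $W_i$ their projective covers. For $i\geq1$ we have $\dim V_i=s(p)$, and $\nu\,s(p)=p-1$. By \cite[Propositions 1 and 2, equation (4)]{BW},
\begin{equation}\label{dec}
C\cong\bigoplus_{i=0}^\nu\big(W_i^{y_i}\oplus V_i^{z_i}\big),\qquad
2r(h)=z_0+s(p)\sum_{i=1}^\nu z_i,
\end{equation}
where the multiplicities satisfy the following conditions.
\begin{itemize}
\item[1)] $2y_0+z_0=x+w$.
\item[2)] If $s(p)$ is even, then $z_i\equiv x\bmod2$ for all $i\geq1$.
\item[3)] If $s(p)$ is odd, then no $V_i$ with $i\geq1$ is self-dual, and $z_i=z_j$ whenever $V_j\cong V_i^*$.
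\end{itemize}

\begin{teo}\label{twop}
Suppose that $p\geq7$, or that $p=5$ and $w$ is even. Then $C$ is the direct sum of a projective $K\langle g\rangle$-module and $2r(h)\leq4$ trivial modules. Moreover,
\[
\dim C(g)=\frac{x+w}{2}+r(h).
\]
In particular, $C$ is projective if and only if $\dim C(g)=(x+w)/2$.
\end{teo}

\begin{proof}
By Theorem \ref{defect} and \eqref{dec}, $s(p)\sum_{i\geq1}z_i\leq4$. Suppose that $z_i>0$ for some $i\geq1$. If $s(p)$ is odd, then $s(p)\geq3$, and the sum is at least $2$ by 3). If $s(p)$ is even and $p\geq7$, then $s(p)\geq6$. If $p=5$, then $s(p)=4$, and $z_i\geq2$ by 2). Each case is a contradiction.

Hence $z_0=2r(h)$. By 1), $\dim C(g)=y_0+z_0=(x+w+z_0)/2$.
\end{proof}

\begin{coro}
If $s(p)$ is even and $w$ is odd, then $p\leq5$. In addition, $m$ is even and $2^{(p-1)/2}$ divides $\binom{5m}{m}$.
\end{coro}

\begin{proof}
By 2), all $z_i$ with $i\geq1$ are odd. Hence $2r(h)\geq p-1$, as observed in \cite[Corollary 2]{BW}. Now apply Theorem \ref{defect}.
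\end{proof}

\begin{coro}
The code $C$ is a projective $K\langle g\rangle$-module in each of the following cases.
\begin{itemize}
\item[\rm a)] $p\geq7$ and $w=x$.
\item[\rm b)] $p\geq5$, $w=0$ and $(m,p)\notin\{(110,5),(110,11),(150,5)\}$.
\end{itemize}
\end{coro}

\begin{proof}
a) The $2$-cycles of $g$ cover $24m/(p+1)\leq3m$ coordinates, so they support no nonzero codeword. Hence $\dim C(g)\leq x$, and $r(h)=0$ by Theorem \ref{twop}.

b) Here $m=pm'$ and $x=12m'$. Keep one coordinate from each cycle of $g^2$. This maps $C(g^2)$ onto a self-dual code $C'$ of length $24m'$ \cite{Huffman} and divides all weights by $p$. So $C'$ is doubly even with minimum distance greater than $4m'$, that is, extremal. The involution $h$ acts on $C'$ without fixed points, and its fixed code is the image of $C(g)$. By Theorem \ref{twop}, its defect on $C'$ is again $r(h)$.

Suppose that $r(h)>0$. By Theorem \ref{defect}, both $m$ and $m'$ are even, and each has two binary ones two places apart. Since $m\leq153$, we have $m'\leq30$, so $m'\in\{10,14,20,22,26,28,30\}$. Then
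\[
m\in\{50,70,98,100,110,130,140,150\}.
\]
Of these only $110=5\cdot22=11\cdot10$ and $150=5\cdot30$ have the required binary expansion.
\end{proof}

\section{Application to extremal self-dual codes of length $120$}\label{120}

In this section $C$ is a self-dual $[120,60,24]$ code, except in Theorem \ref{fpf}. We use the following known facts.
\begin{itemize}
\item An involution has $0$ or $24$ fixed points \cite{B02}.
\item The order of $\Aut(C)$ divides $2^a\cdot3\cdot5\cdot7\cdot19\cdot23$ for some $a$, and an odd composite element order is one of $15$, $57$, $115$. Elements of order $5$ have no fixed points. See \cite{BCW,CKW} and the summary in \cite[Section 3]{BC}, where the order $57$ is then excluded.
\item There are no elements of order $14$, $38$ or $58$. If $g$ has order $2p$, with $p$ an odd prime, and $g^p$ has fixed points, then $p=3$ or $p=23$ \cite[Section 4]{BW}.
\item An element $\rho$ of order $23$ has five $23$-cycles and five fixed points. The code $C(\rho)$ is spanned by five words with disjoint supports, each support being a cycle together with a fixed point \cite[Section 3.1]{BC}.
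\end{itemize}

Fix such an element $\rho$ and call these five supports \emph{blocks}. Label each block by $\Z/23\cup\{\infty\}$ so that $\rho$ acts as $j\mapsto j+1$. A codeword has even weight on every block. Dropping the coordinate $\infty$, we may therefore write it as $(a_1,\dots,a_5)$ with $a_i\in K[X]/(X^{23}-1)$. The weight on the $i$-th block is $\|a_i\|$, the number of terms of $a_i$ rounded up to an even number.

Let $F=\F_{2^{11}}$, and let $\zeta\in F$ be a root of
\[
f=X^{11}+X^9+X^7+X^6+X^5+X+1,
\]
a generator polynomial of the Golay code. Then $\zeta$ has order $23$, and $a\mapsto(a(1),a(\zeta),a(\zeta^{-1}))$ identifies $K[X]/(X^{23}-1)$ with $K\times F\times F$. The next lemma is an instance of the standard decomposition of \cite{Huffman}.

\begin{lemma}\label{M}
There is an $F$-linear code $M\leq F^5$ such that
\[
C=\{(a_1,\dots,a_5)\mid(a_i(\zeta))_i\in M,\ (a_i(\zeta^{-1}))_i\in M^\perp\}.
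\]
Both $M$ and $M^\perp$ have minimum distance at least $3$. After replacing $\rho$ by $\rho^{-1}$ if necessary, $\dim M=2$ and $\dim M^\perp=3$.
\end{lemma}

\begin{proof}
The $K\langle\rho\rangle$-module $C$ is the sum of its three isotypic components, and the trivial one is $C(\rho)\cong K^5$. On a block, the inner product of $a$ and $a'$ is
\[
\operatorname{Tr}_{F/K}\big(a(\zeta)a'(\zeta^{-1})+a(\zeta^{-1})a'(\zeta)\big).
\]
So the other two components are mutually dual codes over $F$.

The polynomials $b$ with $b(\zeta)=0$ form an extended Golay code. The map $b\mapsto b(\zeta^{-1})$ sends it onto $F$ with kernel $\langle\one\rangle$. Hence every element of $F$ is attained with $\|b\|\leq12$, and some nonzero element is attained with $\|b\|=8$. A nonzero word of weight at most $2$ in $M^\perp$ would, after scaling, give a nonzero word of weight at most $20$ in $C$. The same argument applies to $M$. By the Singleton bound both codes have dimension at most $3$, and inverting $\rho$ interchanges them.
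\end{proof}

\begin{prop}\label{p115}
There is no element of order $115$ in $\Aut(C)$.
\end{prop}

\begin{proof}
An element of order $5$ commuting with $\rho$ has no fixed points, so it permutes the blocks cyclically. With suitable labels, $M$ is then a cyclic code of length $5$ over $F$. Since $2^{11}\equiv3\bmod5$, the polynomial $X^4+X^3+X^2+X+1$ is irreducible over $F$. Thus $\dim M\in\{0,1,4,5\}$, contrary to Lemma \ref{M}.
\end{proof}

\begin{lemma}\label{glue}
Suppose that an involution $h\in\Aut(C)$ commutes with $\rho$. Then, with suitable labels, there are $\lambda,\mu\in F^*$ such that $(a,a,a',a',b)\in C$ whenever
\begin{equation}\label{cond}
a'(\zeta)=\mu\,a(\zeta),\qquad b(\zeta)=0,\qquad
b(\zeta^{-1})=\lambda\big(a(\zeta^{-1})+\mu\,a'(\zeta^{-1})\big).
\end{equation}
\end{lemma}

\begin{proof}
The involution $h$ permutes the five blocks, and it fixes pointwise any block which it stabilizes. So it stabilizes exactly one. We may assume that it permutes the blocks as $(1,2)(3,4)$ and preserves the labels. It then acts on $F^5$ by the same permutation.

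Let $U$ be the fixed space of $h$ in $M^\perp$. As $(1+h)^2=0$, we have $\dim U\geq2$. Since $U$ has no words of weight $1$ or $2$,
\[
U=\{(y,y,y',y',\lambda y+\lambda'y')\mid y,y'\in F\}\quad\text{with }\lambda,\lambda'\neq0 .
\]
The code $M$ has a nonzero fixed vector. It is orthogonal to $U$, so its last entry is $0$, and we may take it to be $(1,1,\mu,\mu,0)$ with $\mu\neq0$.

Choose $t\in M^\perp\setminus U$. Then $t+th=(y,y,y',y',0)$ is a nonzero vector of $U$, so $\lambda y+\lambda'y'=0$. Orthogonality of $t$ and $(1,1,\mu,\mu,0)$ gives $y+\mu y'=0$. Hence $\lambda'=\lambda\mu$, and Lemma \ref{M} gives the assertion.
\end{proof}

\begin{prop}\label{p46}
There is no element of order $46$ in $\Aut(C)$.
\end{prop}

\begin{proof}
Suppose otherwise, and take $\lambda,\mu$ as in Lemma \ref{glue}. The group $F^*/\langle\zeta\rangle$ has prime order $89$. It is generated by $\omega=1+\zeta$, because the Golay code has no nonzero word of weight at most $3$. Let $\ind:F^*\to\Z/89$ be the homomorphism with $\ind\omega=1$ and $\ind\zeta=0$. Then
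\[
\ind(1+\zeta^{\pm2^s})=2^s ,
\]
and every nonzero residue modulo $23$ has the form $\pm2^s$. Write $[n]=\{2^sn\mid s\geq0\}\subseteq\Z/89$. The nonzero residues modulo $89$ fall into the eight classes $\pm[1],\pm[3],\pm[5],\pm[15]$.

\medskip\noindent\emph{Step 1: we may assume that $\mu=\omega^5$.}
The values $a(\zeta)$ with $\|a\|=2$ are the elements with index in $\{0\}\cup[1]$. If \eqref{cond} held with $\|a\|=\|a'\|=2$, then a choice of $b$ with $\|b\|\leq12$ would give a nonzero codeword of weight at most $20$. So $\ind\mu$ is not a difference of two elements of $\{0\}\cup[1]$. Since $1=1-0$, $3=4-1$ and $15=16-1$, this leaves $\ind\mu\in\pm[5]$.

Exchanging blocks $1,2$ with blocks $3,4$ inverts $\mu$. Doubling all labels, which replaces $\rho$ by a power, squares $\mu$. Shifting the labels of blocks $3$ and $4$ multiplies $\mu$ by a power of $\zeta$. So we can arrange that
\[
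\mu=\omega^5=1+\zeta+\zeta^4+\zeta^5 .
\]

\medskip\noindent\emph{Step 2: Golay words of weight $8$.}
The polynomials $b=f$, $(1+X)f$ and $(1+X^2)f$ have $b(\zeta)=0$ and $\|b\|=8$. Reduction modulo $f$ gives $f(\zeta^{-1})=\zeta^{-4}\omega^{21}$, so their values at $\zeta^{-1}$ have indices $21$, $22$ and $23$. We may replace $b$ by $Xb$ or by $b(X^2)$. Hence every element with index in
\begin{align*}
\mathcal O=[21]\cup[22]\cup[23]=\{&3,6,7,9,11,12,14,18,21,22,23,24,25,28,36,42,44,\\
&46,48,49,50,55,56,57,69,72,73,79,81,84,85,87,88\}
\end{align*}
equals $b(\zeta^{-1})$ for some $b$ with $b(\zeta)=0$ and $\|b\|=8$.

\medskip\noindent\emph{Step 3: seven conditions on $\lambda$.}
Let $q$ be a polynomial with $q(\zeta)=\mu$, and put $u_q=1+\mu\,q(\zeta^{-1})$. For $a'=aq$ the first condition in \eqref{cond} holds, and the third reads $b(\zeta^{-1})=\lambda\,a(\zeta^{-1})u_q$. In the table below $q(\zeta)=\mu$, $\|a\|=2$ and $\|aq\|=4$. The value $q(\zeta)$ and the second column are checked by reduction modulo $f$.
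\[
\begin{array}{c|c|c|c}
q&u_q&a&n=\ind\big(a(\zeta^{-1})u_q\big)\\ \hline
1+X+X^4+X^5&\zeta^{12}\omega^{34}&1,\ \ 1+X,\ \ 1+X^4&34,\ 35,\ 38\\
X^{13}+X^{20}+X^{21}&\zeta^{-1}\omega^{25}&1,\ \ 1+X^8&25,\ 33\\
X^2+X^7+X^{12}+X^{22}&\zeta^{5}\omega^{4}&1+X^5,\ \ 1+X^{10}&68,\ 43
\end{array}
\]
If $\ind\lambda+n\in\mathcal O$ for one of these $n$, then Step 2 gives a codeword $(a,a,aq,aq,b)$ of weight $2\cdot2+2\cdot4+8=20$. So, with $\ell=\ind\lambda+34$, none of
\[
\ell-9,\quad \ell-1,\quad \ell,\quad \ell+1,\quad \ell+4,\quad \ell+9,\quad \ell+34
\]
lies in $\mathcal O$.

The conditions on $\ell-1$, $\ell$, $\ell+1$ and $\ell+4$ leave
\[
\ell\in\{1,16,30,31,33,34,39,59,60,61,62,63,64,66,67,76\}.
\]
The condition on $\ell-9$ reduces this set to $\{39,60,61,62,63,67,76\}$, and the one on $\ell+9$ to $\{61,62,67\}$. But then $\ell+34\in\{6,7,12\}\subseteq\mathcal O$, a contradiction.
\end{proof}

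\begin{teo}\label{fpf}
Let $C$ be an extremal self-dual code of length $24m$ with $m\geq2$, and let $g\in\Aut(C)$ have order $2p$ for a prime $p\geq5$. Then $g^p$ is fixed point free. If $m=5$, then $p=5$.
\end{teo}

\begin{proof}
For $m\neq5$ this is contained in \cite{B02}. For $m=5$, combine Proposition \ref{p46} with the facts listed at the start of this section.
\end{proof}

Thus, for $m\geq2$ and $p\geq5$, the results of Section \ref{main} on elements of order $2p$ need no assumption on $g^p$. We have not been able to settle the case $m=5$, $p=3$, nor to exclude involutions with $24$ fixed points altogether. The last result holds whether or not such involutions occur.

\begin{coro}
If $23$ divides the order of the automorphism group of a self-dual $[120,60,24]$ code, then this group is cyclic of order $23$.
\end{coro}

\begin{proof}
By Propositions \ref{p115} and \ref{p46} and the known odd element orders, $\langle\rho\rangle$ is its own centralizer. No automorphism inverts $\rho$, since it would interchange the components $M$ and $M^\perp$, which have different dimensions. As $11$ does not divide $|\Aut(C)|$, the Sylow subgroup $\langle\rho\rangle$ is its own normalizer. By Burnside's theorem it has a normal complement $H$, and $\rho$ centralizes no nontrivial element of $H$.

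Suppose that $H\neq1$. Then $\rho$ normalizes a nontrivial Sylow subgroup of $H$, whose order must be congruent to $1$ modulo $23$. This subgroup is therefore a $2$-group. Its center contains an elementary abelian subgroup $A$ of order $2^{11}$ on which $\rho$ acts irreducibly.

The group $A$ cannot act faithfully on any of its orbits on the coordinates, since these have fewer than $2^{11}$ points. So an orbit stabilized by $\rho$ has kernel $A$ and is a single point. The nontrivial orbits have even length and are permuted by $\rho$ in cycles of length $23$, so they cover a multiple of $46$ coordinates. Hence $A$ fixes at least $120-92=28$ coordinates, which is impossible.
\end{proof}

\end{document}
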